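\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Filt}{Filt}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\GI}{\mathcal{GI}}
\newcommand{\exI}{\mathrm{ex}\mathcal{I}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Qco}{\mathrm{Qco}}
\newcommand{\rmod}{R\text{-}\mathrm{Mod}}
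\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[Gorenstein injective envelopes]{Gorenstein injective envelopes beyond cotorsion pairs cogenerated by a set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\cA,\cB)$ be a cotorsion pair in a Grothendieck category $\cG$. When it is cogenerated by a set, Estrada and Gillespie showed that the Gorenstein $\cB$-injective cotorsion pair is complete, and then perfect, exactly when $\cG$ has $\cB$-Tate trivial generators. We prove their theorem for every preenveloping class $\cB$ containing the injectives, hence for every complete cotorsion pair. We also prove it for every cotorsion pair, complete or not, of modules over a Noether algebra or a ring of cardinality less than $\aleph_\omega$, and of quasi-coherent sheaves on a separated scheme of finite type over a noetherian ring. No extra set-theoretic axioms are used. The condition on generators, in contrast, cannot be removed. We give a locally finite Grothendieck category in which no nonzero object of finite length has a Gorenstein injective preenvelope. This answers a question of Estrada and Gillespie.
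\end{abstract}

\maketitle

\section{Introduction}

Let $\cG$ be a Grothendieck category and $\cB$ a class of objects containing the injectives. The \emph{Gorenstein $\cB$-injective} objects are the cycles of those exact complexes of injectives that stay exact under $\Hom(B,-)$ for all $B\in\cB$. They form a class $\GI_\cB$. Taking $\cB$ to be the injectives gives the usual class $\GI$ of Gorenstein injectives. The basic existence problem is whether $({}^\perp\GI_\cB,\GI_\cB)$ is a perfect cotorsion pair, so that in particular every object has a Gorenstein $\cB$-injective envelope.

Krause \cite{Kra} obtained completeness for $\GI$ in locally noetherian categories with compactly generated derived category. \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS} solved the problem for $\GI$ over every ring, and Gillespie and Iacob \cite{GIa} treated Ding injectives and related classes. These results were extended by Estrada and Gillespie \cite[Thm.~5.5, Cor.~6.3]{EG}. They assume that
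\begin{enumerate}
\item[(H1)] $\cB$ is the right half of a cotorsion pair cogenerated by a set,
\end{enumerate}
and prove that $({}^\perp\GI_\cB,\GI_\cB)$ is a complete cotorsion pair if and only if
\begin{enumerate}
\item[(H2)] ${}^\perp\GI_\cB$ contains a set of generators (\emph{$\cB$-Tate trivial generators}).
\end{enumerate}
The pair is then perfect and cogenerated by a set.

This paper examines both conditions. Condition (H1) makes $\cB$ accessible, which is how \cite{EG} reduces a proper class of acyclicity conditions to a set. It is a real restriction: consistently, there are cotorsion pairs of abelian groups that are not even complete \cite{ES}. For arbitrary classes, reductions of this kind have been obtained from Vop\v{e}nka's principle; see \cite{Cox} for the Gorenstein projective side. Our main result is a theorem of ZFC.

\begin{theorem*}[Theorem~\ref{thm-main}]
Let $\cB\subseteq\cG$ contain the injectives. Assume one of the following.
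\begin{enumerate}
\item $\cB$ is preenveloping; for example, it is the right half of a complete cotorsion pair.
\item $\cB$ is closed under products; for example, it is the right half of an arbitrary cotorsion pair. Moreover, $\cG$ is one of these categories:
\begin{enumerate}
\item a category with a generating set whose members have, in total, fewer than $\aleph_\omega$ morphisms between them;
\item $\rmod$, where $R$ is a module-finite algebra over a commutative noetherian ring (a Noether algebra);
\item $\Qco(\mathbb X)$, where $\mathbb X$ is a separated scheme of finite type over a commutative noetherian ring.
\end{enumerate}
\end{enumerate}
Then $({}^\perp\GI_\cB,\GI_\cB)$ is a complete cotorsion pair if and only if \textup{(H2)} holds. In that case it is perfect and is cogenerated by a set.
\end{theorem*}

Case (1) includes (H1). In case (2), condition (H2) is automatic for module categories and for the schemes in (c), so the envelopes exist unconditionally there. For a completely arbitrary class $\cB$ containing the injectives, Theorem~\ref{thm-criterion} gives a necessary and sufficient condition for the pair to be complete and cogenerated by a set.

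It is asked in \cite[\S7.4]{EG} whether (H2) always holds when $\cB$ is the class of injectives. The answer is no, and even preenvelopes can fail to exist.

\begin{theorem*}[Theorem~\ref{thm-counter}]
The category of discrete $\mathbb F_2$-representations of the profinite group $\prod_{i\geq1}\mathbb Z/2$ has no Tate trivial generators. None of its nonzero objects of finite length has a Gorenstein injective preenvelope.
\end{theorem*}

The proof of the first theorem does not show that $\cB$ is accessible. In case (1) we interleave subobjects with their preenvelopes, and obtain every member of $\cB$ from one fixed set by taking direct limits twice. In case (2) we show that the acyclicity conditions do not change when $\cB$ is replaced by its definable closure. The reason is that long composites of pure extensions vanish, at least locally on the base ring.

One case is not settled here in ZFC: a cotorsion pair whose right half is not preenveloping, in a category not covered by Corollary~\ref{cor-products}. See Section~\ref{sec-remaining}.

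\subsubsection*{Notation, Terminology, and Preliminaries}
Throughout, $\cG$ is a Grothendieck category. Differentials lower degree and $\Sigma$ is the shift. Objects are regarded as complexes in degree $0$, and $\Hom(W,X)$ denotes the total Hom complex. Orthogonals are taken with respect to $\Ext^1$. Right orthogonal classes contain the injectives and are closed under products. We write $\varinjlim T$ for the class of direct limits of objects of $T$, and $\Filt(T)$ for the class of their transfinite extensions. A class is \emph{thick} if it is closed under summands and has the two out of three property for short exact sequences. A class $\cB$ is \emph{preenveloping} if each object $M$ has a morphism $M\to B\in\cB$ through which all morphisms from $M$ to $\cB$ factor.

As in \cite{EG}, a complex of injectives $X$ is \emph{$\cB$-acyclic} if $\Hom(B,X)$ is exact for all $B\in\cB$. These complexes form the class $\cI_\cB$, and the exact ones form $\exI_\cB$. An object $M$ is \emph{$\cB$-Tate trivial} if $\Hom(M,X)$ is exact for all $X\in\exI_\cB$. Let $\cW_\cB$ be the class of these objects; it contains $\cB$. For any class $\cB$ we have $\cW_\cB={}^\perp\GI_\cB$, and (H2) is necessary for completeness \cite[Lemmas~5.2 and~5.4]{EG}.

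\section{Test sets and preenveloping classes}

For a class $\mathcal X$ of complexes of injectives, let $\cV(\mathcal X)$ be the class of all complexes $W$ such that $\Hom(W,X)$ is exact for every $X\in\mathcal X$. The assertion about direct limits in the next lemma is due to Gillespie \cite[\S3]{Gil}.

\begin{lemma}\label{lem-closure}
The class $\cV(\mathcal X)$ is thick, and is closed under shifts and direct limits. Its bounded members form a thick triangulated subcategory of $D^b(\cG)$.
\end{lemma}

\begin{proof}
For $X\in\mathcal X$, the functor $\Hom(-,X)$ is exact on complexes, so $\cV(\mathcal X)$ is thick. A bounded exact complex is a finite extension of contractible ones, so it lies in $\cV(\mathcal X)$. Hence $\Hom(-,X)$ induces a triangulated functor on $D^b(\cG)$, which gives the last claim.

The homology groups of $\Hom(W,X)$ are the groups $\Ext^1_{\Ch(\cG)}(W,\Sigma^nX)$. By Eklof's lemma, $\cV(\mathcal X)$ is closed under transfinite extensions, and in particular under coproducts. For direct limits it suffices to treat well-ordered systems $(W_\alpha)_{\alpha<\sigma}$ with $\sigma$ a limit ordinal \cite[Cor.~1.7]{AR}. We use induction on $\sigma$. For $\beta\le\sigma$, put
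\[
L_\beta=\varinjlim_{\alpha<\beta}W_\alpha,\qquad
K_\beta=\ker\Big(\bigoplus_{\alpha<\beta}W_\alpha\to L_\beta\Big).
\]
The $K_\beta$ form a continuous chain. Projection identifies $K_{\beta+1}$ with $\bigoplus_{\alpha<\beta}W_\alpha$, so $K_{\beta+1}/K_\beta\cong L_\beta$. For $\beta<\sigma$ this lies in $\cV(\mathcal X)$ by induction. Thus $K_\sigma$ lies in $\cV(\mathcal X)$, and so does $L_\sigma$.
\end{proof}

\begin{definition}
Put $\langle\cB\rangle=\cV(\cI_\cB)$. A \emph{test set} for $\cB$ is a set $T$ of objects with $\cI_T=\cI_\cB$.
\end{definition}

Note that $\cB\subseteq\mathcal C\subseteq\langle\cB\rangle$ implies $\cI_{\mathcal C}=\cI_\cB$. The following result takes the place of the accessibility theorem of \cite{EG}. It is related to \cite[Thm.~4.8]{AR}, which concerns weakly reflective subcategories closed under $\lambda$-direct limits. Here no closure property is assumed.

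\begin{theorem}\label{thm-interleave}
Let $\cB$ and $\mathcal C$ be classes in $\cG$. Suppose that for each object $M$ there is a set $C(M)\subseteq\mathcal C$ such that every morphism from $M$ to an object of $\cB$ factors through a member of $C(M)$. Then there is a set $T\subseteq\mathcal C$ with
\[
\cB\subseteq\varinjlim\big(\varinjlim T\big)\subseteq\langle T\rangle .
\]
\end{theorem}

\begin{proof}
We identify isomorphic objects. Let $\cS_0$ consist of a generator. Let $\cS_{n+1}$ consist of all quotients of finite direct sums of objects from $\cS_n\cup\bigcup_{M\in\cS_n}C(M)$. Then $\cS=\bigcup_n\cS_n$ is a set, closed under quotients and finite direct sums. It contains $T=\bigcup_{M\in\cS}C(M)$.

Fix $B\in\cB$. The subobjects of $B$ lying in $\cS$ are closed under finite sums, and their union is $B$. Let $\mathcal N$ be the family of unions of ascending sequences of such subobjects. It too is directed, with union $B$. So it is enough to show that the members of $\mathcal N$ lying in $\varinjlim T$ are cofinal in $\mathcal N$.

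Let $N=\bigcup_iN_i\in\mathcal N$, with $N_i\in\cS$. Put $M_0=N_0$. Given $M_i\subseteq B$ in $\cS$, factor the inclusion as $M_i\to C_i\to B$ with $C_i\in C(M_i)$, and set
\[
M_{i+1}=N_{i+1}+\operatorname{im}(C_i\to B).
\]
Then $M_{i+1}\in\cS$ and $M_i\subseteq M_{i+1}$. In the sequence
\[
M_0\to C_0\to M_1\to C_1\to M_2\to\cdots
\]
each composite $M_i\to M_{i+1}$ is the inclusion. Hence $\bigcup_iM_i\cong\varinjlim C_i$. This is a member of $\mathcal N$ that contains $N$ and lies in $\varinjlim T$.

The second inclusion in the statement follows from Lemma~\ref{lem-closure}.
\end{proof}

Taking $\mathcal C=\cB$ gives the following.

\begin{corollary}\label{cor-preenveloping}
Every preenveloping class in a Grothendieck category contains a test set for itself.
\end{corollary}

\section{Purity and classes closed under products}

In this section, until Corollary~\ref{cor-products}, $\cG$ is locally finitely presented. For purity in this setting, see \cite{CB}. Recall that $M$ is \emph{injective to} $a\colon F\to F'$ if $\Hom(a,M)$ is surjective.

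\begin{definition}
The \emph{definable closure} $\Def(\cB)$ consists of the objects that are injective to every morphism of finitely presented objects to which all members of $\cB$ are injective.
\end{definition}

It is immediate that $\Def(\cB)$ contains $\cB$ and is closed under products, direct limits, pure subobjects and pure quotients. It is an injectivity class for a set of morphisms, so it is preenveloping \cite[Thm.~4.8]{AR}.

We need a finiteness condition. Let $\mathcal N$ be a class of objects of $D(\cG)$. An object has \emph{$\mathcal N$-level at most $d$} if it is a summand of an iterated extension of $d$ objects, each a coproduct of shifts of members of $\mathcal N$. Levels are subadditive in triangles. An \emph{$\mathcal N$-ghost} is a morphism killed by $\Hom_{D(\cG)}(\Sigma^jN,-)$ for all $N\in\mathcal N$ and $j\in\mathbb Z$. The \emph{ghost lemma} says that a composite of $d$ ghosts is zero if its source has level at most $d$; see \cite{Chr,Rou}.

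Suppose $\cG$ is linear over a commutative noetherian ring $A$. For a prime $\fp$, the localization $M_\fp=A_\fp\otimes_AM$ is a direct limit of copies of $M$. The \emph{fibre} at $\fp$ consists of the objects on which $A$ acts through the residue field $k(\fp)$.

\begin{definition}
Let $\cG$ be $A$-linear and locally noetherian, and put $\mathcal N_\fp=\{N_\fp\mid N\text{ noetherian}\}$. We say that $\cG$ has \emph{fibres of finite level} if, for each $\fp$, there is an integer $d$ such that all objects of the fibre at $\fp$ have $\mathcal N_\fp$-level at most $d$.
\end{definition}

\begin{lemma}\label{lem-fibres}
The category $\rmod$, for a module-finite $A$-algebra $R$, has fibres of finite level. So does $\Qco(\mathbb X)$, for a separated scheme $\mathbb X$ of finite type over $A$.
\end{lemma}

\begin{proof}
Every noetherian object $L$ of the fibre belongs to $\mathcal N_\fp$. Indeed, if $N\subseteq L$ is noetherian in $\cG$ with $N_\fp\subseteq L$ maximal, then $N_\fp=L$.

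In the first case the fibre is the module category of the finite dimensional algebra $k(\fp)\otimes_AR$. The radical filtration shows that we can take $d$ to be its Loewy length.

In the second case the fibre is $\Qco(\mathbb Y)$, where $\mathbb Y=\mathbb X\times_A\operatorname{Spec}k(\fp)$. Its inclusion in $\Qco(\mathbb X)$ is exact and preserves coproducts. For a separated scheme $\mathbb Y$ of finite type over a field, there is a bounded complex $G$ of coherent sheaves such that all objects of $D(\Qco(\mathbb Y))$ have $G$-level at most some fixed $d'$. This is \cite[Thm.~2.3]{NeeS}; for perfect fields it is \cite[Thm.~7.38]{Rou}. Since $G$ is a finite extension of shifted coherent sheaves, the claim follows.
\end{proof}

\begin{theorem}\label{thm-definable}
Assume that either
\begin{enumerate}
\item[(a)] $\cG$ has finite pure global dimension, or
\item[(b)] $\cG$ is locally noetherian, with fibres of finite level over some commutative noetherian ring $A$.
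\end{enumerate}
If $\cB$ is closed under products, then $\cI_\cB=\cI_{\Def(\cB)}$. In particular, $\cB$ has a test set.
\end{theorem}

We first prove two lemmas. The first is a standard fact about definable classes; compare \cite[\S3.4]{Pre}.

\begin{lemma}\label{lem-pure}
Let $\cB$ be closed under products. Every $M\in\Def(\cB)$ is a pure subobject of an object of $\varinjlim\cB$.
\end{lemma}

\begin{proof}
Let $F$ be finitely presented. Consider the morphisms $a\colon F\to F'$, with $F'$ finitely presented, to which some member of $\cB$ is not injective. Up to isomorphism they form a set. For each one choose a morphism from $F$ to $\cB$ that does not factor through $a$, and let $u_F\colon F\to B_F\in\cB$ be the induced map to the product. Thus, whenever $u_F$ factors through a morphism $a\colon F\to F'$ of finitely presented objects, all of $\cB$ is injective to $a$.

Write $M=\varinjlim F_i$ with $F_i$ finitely presented. Put $P=\varinjlim_i\prod_{j\geq i}B_{F_j}$, where the transition maps are the projections. The composites $F_i\to F_j\to B_{F_j}$ define a morphism $v\colon M\to P$.

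To see that $v$ is pure, let $a\colon F\to F'$ be a morphism of finitely presented objects, and let $g\colon F\to M$ be such that $vg$ factors through $a$. We must factor $g$ through $a$. For large $i$, the map $g$ lifts to $g_i\colon F\to F_i$, and $F\to\prod_{j\geq i}B_{F_j}$ factors through $a$. Taking the $i$th component, $u_{F_i}g_i$ factors through $a$. So $u_{F_i}$ factors through the pushout $a'$ of $a$ along $g_i$. Hence all of $\cB$ is injective to $a'$, and so is $M$. Therefore $F_i\to M$ factors through $a'$, and $g$ factors through $a$.
\end{proof}

The second lemma is a local-to-global principle in the style of \cite{NeeC}. We write $K(\mathbf a)$ for the Koszul complex of a finite, possibly empty, sequence $\mathbf a$ in $A$.

\begin{lemma}\label{lem-local}
Let $\cG$ be $A$-linear, let $M\in\cG$, and let $X$ be a complex of injectives. Suppose that $K(\mathbf a)\otimes_AM_\fp\in\cV(X)$ whenever $\mathbf a$ generates a prime ideal $\fp$. Then $M\in\cV(X)$.
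\end{lemma}

\begin{proof}
Suppose not. Among the sequences $\mathbf a$ with $L=K(\mathbf a)\otimes_AM\notin\cV(X)$, choose one generating an ideal $\fp$ that is as large as possible. The total homology $H$ of $\Hom(L,X)$ is nonzero and is killed by $\fp$. For $s\notin\fp$, the cone of $s\colon L\to L$ is $K(\mathbf a,s)\otimes_AM$, which lies in $\cV(X)$ by maximality. So every $s\notin\fp$ acts bijectively on $H$. It follows that $\fp$ is prime.

The cone of $L\to L_\fp$ is a direct limit of cones of maps $s\colon L\to L$ with $s\notin\fp$. It lies in $\cV(X)$ by Lemma~\ref{lem-closure}. Since $L_\fp\in\cV(X)$ by hypothesis, we get $L\in\cV(X)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-definable}]
Let $M\in\Def(\cB)$. We show that $M\in\langle\cB\rangle$. The test set then comes from Corollary~\ref{cor-preenveloping}, applied to $\Def(\cB)$.

Since $\Def(\cB)$ is closed under direct limits and pure quotients, Lemma~\ref{lem-pure} gives pure exact sequences
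\[
0\to C^i\to P^i\to C^{i+1}\to0\qquad(i\geq0),
\]
with $C^0=M$ and $P^i\in\varinjlim\cB\subseteq\langle\cB\rangle$. Let $\delta_i\colon C^{i+1}\to\Sigma C^i$ be the connecting morphisms in $D^b(\cG)$, and put
\[
\eta_n=\Sigma^{n-1}\delta_0\circ\cdots\circ\Sigma\delta_{n-2}\circ\delta_{n-1}\colon C^n\to\Sigma^nM .
\]
The cone of $\eta_n$ is an iterated extension of shifts of $P^0,\dots,P^{n-1}$. So it lies in $\langle\cB\rangle$.

In case (a), take $n$ larger than the pure global dimension. The class $\eta_n\in\Ext^n(C^n,M)$ comes from the $n$th pure extension group, which is zero. Thus $\Sigma^nM$ is a summand of the cone, and $M\in\langle\cB\rangle$.

In case (b), let $\mathbf a=(a_1,\dots,a_r)$ generate a prime $\fp$, and put $K=K(\mathbf a)_\fp$. We claim that each $K\otimes\delta_i$ is an $\mathcal N_\fp$-ghost. Let $N$ be noetherian. For a complex $Y$ of $\fp$-local objects,
\[
\Hom_{D(\cG)}(\Sigma^jN_\fp,Y)\cong\Hom_{D(\cG)}(\Sigma^jN,Y),
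\]
so it suffices to consider a morphism $\phi\colon\Sigma^jN\to K\otimes C^{i+1}$. In a locally noetherian category the functors $\Ext^q(N,-)$ preserve direct limits, since direct limits of injectives are injective. As $K$ is bounded, $\phi$ therefore factors through $K\otimes F$ for some noetherian subobject $F\subseteq C^{i+1}$. By purity, the inclusion of $F$ lifts to $P^i$. Hence $(K\otimes\delta_i)\phi=0$, proving the claim.

For any $n$, the complex $K\otimes C^n$ has at most $r+1$ nonzero homology objects, and all lie in the fibre at $\fp$. So it has $\mathcal N_\fp$-level at most $d(r+1)$, where $d$ is the bound for that fibre. Taking $n=d(r+1)$, the ghost lemma gives $K\otimes\eta_n=0$. The cone of $K\otimes\eta_n$ is an iterated extension of shifts of the objects $P^i_\fp$, which lie in $\langle\cB\rangle$ by Lemma~\ref{lem-closure}. It has $\Sigma^nK\otimes M$ as a summand, so $K\otimes M\in\langle\cB\rangle$. Applying Lemma~\ref{lem-local} to each $X\in\cI_\cB$ gives $M\in\langle\cB\rangle$.
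\end{proof}

The existence of test sets passes to Gabriel quotients, which need not be locally finitely presented.

\begin{corollary}\label{cor-products}
Let $\cG$ be a Gabriel quotient of a category $\mathcal H$ satisfying the hypotheses of Theorem~\ref{thm-definable}. Then every class $\cB\subseteq\cG$ closed under products has a test set. This applies in cases \textup{(2a)}, \textup{(2b)} and \textup{(2c)} of the introduction.
\end{corollary}

\begin{proof}
Let $Q\colon\mathcal H\to\cG$ be the exact quotient functor and $S$ its fully faithful right adjoint. Then $S$ preserves products and injectives, so the essential image $S\cB$ has a test set $T$. For a complex $X$ of injectives in $\cG$ we have
\[
\Hom(B,X)\cong\Hom(SB,SX),\qquad\Hom(QN,X)\cong\Hom(N,SX).
\]
Hence $QT$ is a test set for $\cB$.

Cases (2b) and (2c) are covered by Lemma~\ref{lem-fibres}. In case (2a), let $\cU$ be the full subcategory on the given generators. It has at most $\aleph_m$ morphisms for some finite $m$. By the Gabriel--Popescu theorem for a set of generators \cite{Mit}, $\cG$ is a Gabriel quotient of the category of $\cU$-modules. That category has pure global dimension at most $m+1$ \cite{Sim}.
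\end{proof}

\begin{remark}
The equality in Theorem~\ref{thm-definable} needs some hypothesis on $\cG$. Dai and Hu \cite{DH} give a coherent ring with a Gorenstein injective module that is not Ding injective. Absolutely pure modules lie in the definable closure of the injectives, so the equality fails over that ring. For earlier nilpotence results on pure extensions, see the work of Fu and Herzog on phantom morphisms \cite{FH}.
\end{remark}

\section{Completeness of the Gorenstein $\cB$-injective cotorsion pair}

We now state the main result in full.

\begin{theorem}\label{thm-main}
Let $\cB\subseteq\cG$ contain the injectives and have a test set. This is so if $\cB$ is preenveloping, and also if $\cB$ is closed under products and $\cG$ is as in Corollary~\ref{cor-products}. Then $(\cW_\cB,\GI_\cB)$ is a complete cotorsion pair if and only if $\cG$ has a set of $\cB$-Tate trivial generators. In that case:
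\begin{enumerate}
\item The pair is a perfect, injective cotorsion pair cogenerated by a set.
\item It defines a cofibrantly generated injective model structure on $\cG$ with well generated homotopy category. Among injective model structures in which $\cB$ is trivial, this one has the fewest trivial objects.
\item The inclusion $\cG\to\Ch(\cG)$ is a left Quillen equivalence to an injective model structure whose fibrant objects are the complexes in $\exI_\cB$.
\end{enumerate}
\end{theorem}

The passage from a set of acyclicity conditions to these conclusions is due to Estrada and Gillespie. Their theorem is stated under (H1), so we isolate what their proof uses.

\begin{proposition}\label{prop-set}
Let $\cB$ contain the injectives. Suppose $\exI_\cB=\cI_T$ for a set $T$ containing a set of generators. Then conclusions \textup{(1)--(3)} of Theorem~\ref{thm-main} hold.
\end{proposition}

\begin{proof}
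By \cite[Thm.~3.3]{EG}, which applies to any set of objects, $(\langle T\rangle,\cI_T)$ is an injective cotorsion pair in $\Ch(\cG)$ cogenerated by a set. By \cite[Prop.~2.9(1)]{Sto}, $\langle T\rangle=\Filt(\cS')$ for a set $\cS'$ of complexes. Subquotients of a complex concentrated in degree $0$ are again concentrated in degree $0$. Hence
\[
\cW_\cB=\langle T\rangle\cap\cG=\Filt(\cS),\qquad\text{where }\cS=\cS'\cap\cG .
\]
This class contains generators and is closed under summands. So $(\cW_\cB,\cS^\perp)$ is a complete cotorsion pair \cite[Cor.~2.15]{SaSt}. Since $\cW_\cB$ is thick and generating, the pair is hereditary.

Clearly $\GI_\cB\subseteq\cS^\perp$. For the converse, first note that every $W\in\cW_\cB\cap\cS^\perp$ is injective. Indeed, an embedding of $W$ in an injective has cokernel in $\cW_\cB$, so it splits. Now let $N\in\cS^\perp$. Splice an injective coresolution of $N$ with iterated special $\cW_\cB$-precovers. This gives an exact complex of injectives with all cycles in $\cS^\perp$, one of them being $N$. The complex is $\cB$-acyclic because $\cB\subseteq\cW_\cB$. Thus $\GI_\cB=\cS^\perp$, and the pair is injective.

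The left class is closed under direct limits by Lemma~\ref{lem-closure}. So the pair is perfect by Enochs' argument, as in \cite[Cor.~6.3]{EG}. An injective cotorsion pair cogenerated by a set gives a cofibrantly generated model structure with well generated homotopy category, as in \cite[Thm.~5.5]{EG}. The splicing argument applies to any injective cotorsion pair whose left class contains $\cB$, and shows that its right class lies in $\GI_\cB$. This proves the minimality in (2). Finally, the proof of the Quillen equivalence in \cite[Lemma~6.1, Prop.~6.2]{EG} uses only the existence of the two model structures and the fact that $\cB$ contains the injectives. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The test sets come from Corollaries~\ref{cor-preenveloping} and~\ref{cor-products}. The generators are necessary by \cite[Lemma~5.4]{EG}. Conversely, let $T$ be a test set and $\cU$ a set of $\cB$-Tate trivial generators. Every $\cU$-acyclic complex is exact, and every complex in $\exI_\cB$ is $\cU$-acyclic. Hence $\exI_\cB=\cI_{T\cup\cU}$, and Proposition~\ref{prop-set} applies.
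\end{proof}

The same method identifies exactly which classes satisfy the conclusion.

\begin{theorem}\label{thm-criterion}
Let $\cB$ be any class containing the injectives. Then $(\cW_\cB,\GI_\cB)$ is a complete cotorsion pair cogenerated by a set if and only if both of the following hold.
\begin{enumerate}
\item $\cG$ has a set of $\cB$-Tate trivial generators.
\item For each object $M$ there is a set of $\cB$-Tate trivial objects such that every morphism from $M$ to an object of $\cB$ factors through one of them.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1) and (2), and let $\cU$ be the set of generators. Theorem~\ref{thm-interleave} gives a set $T\subseteq\cW_\cB$ with $\cB\subseteq\langle T\rangle$. Then $\exI_\cB=\cI_{T\cup\cU}$, and Proposition~\ref{prop-set} applies.

Conversely, completeness gives (1). Adding the generators to the cogenerating set, we get $\cW_\cB=\Filt(\cS)$ for some set $\cS$, by \cite[Cor.~2.15]{SaSt} and \cite[Prop.~2.9(1)]{Sto}. Given $M$, choose a regular cardinal $\kappa$ such that $\cG$ is locally $\kappa$-presentable and $M$ and all members of $\cS$ are $\kappa$-presentable. Every $B\in\cB$ lies in $\cW_\cB$. By the Hill lemma \cite[Thm.~2.1]{Sto}, the image of any morphism $M\to B$ is contained in a $\kappa$-presentable subobject of $B$ lying in $\cW_\cB$. Up to isomorphism there is only a set of such objects.
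\end{proof}

\section{A category without Tate trivial generators}

In this section $\cB$ is the class of injectives, and we omit it from the notation. The example is modelled on those of Neeman \cite{NeeL,NeeI}, in which products of exact complexes of injectives fail to be exact. The additional point is to find \emph{totally} acyclic complexes with this behaviour.

Let $k=\mathbb F_2$ and $\Lambda=k[t_1,t_2,\dots]/(t_1^2,t_2^2,\dots)$. Let $\cG$ be the category of $\Lambda$-modules in which each element is killed by all but finitely many $t_i$. Letting the $i$th generator act as $1+t_i$ identifies $\cG$ with the category of discrete representations of $\prod_{i\geq1}\mathbb Z/2$. It is a locally finite Grothendieck category whose only simple object is $k$.

\begin{theorem}\label{thm-counter}
In this category:
\begin{enumerate}
\item No Tate trivial object maps onto $k$. In particular, there are no Tate trivial generators.
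\item No object mapping onto $k$ has a Gorenstein injective preenvelope. This includes all nonzero objects of finite length.
\item $({}^\perp\GI,\GI)$ is not a cotorsion pair.
\item There is no injective model structure whose fibrant objects include those of all the others.
\end{enumerate}
\end{theorem}

We first describe the injectives. Let $E$ be the vector space with a basis $e_I$ indexed by the finite sets $I$ of positive integers. Put $t_ie_I=e_{I\setminus\{i\}}$ if $i\in I$, and $t_ie_I=0$ otherwise. For a vector space $V$, taking the coefficient of $e_\emptyset$ gives an isomorphism
\begin{equation}\label{eq-cofree}
\Hom_\cG(M,E\otimes V)\cong\Hom_k(M,V).\tag{$\dagger$}
\end{equation}
Its inverse sends $\phi$ to $m\mapsto\sum_Ie_I\otimes\phi(t_Im)$, where $t_I=\prod_{i\in I}t_i$. So each $E\otimes V$ is injective, and every injective object is a summand of one of these.

For $n\geq1$ let $Y_n=k[y_1,y_2,\dots][y_n^{-1}]$, with each $y_i$ in degree $-1$. Define a complex of injectives by
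\[
X(n)=E\otimes Y_n,\qquad d=\sum_it_i\otimes y_i .
\]
The sum is finite on each element, and $d^2=0$ because the characteristic is $2$. The element $u=e_\emptyset\otimes1$ spans a copy of $k$ in $Z_0X(n)$. Let $E_m\subseteq E$ be spanned by the $e_I$ with $I\subseteq\{1,\dots,m\}$, so that $E_m\cong\Lambda/(t_i\mid i>m)$.

\begin{lemma}\label{lem-tac}
The complex $X(n)$ is totally acyclic, and it is $E_m$-acyclic for all $m\geq n$.
\end{lemma}

\begin{proof}
Define a linear map $h\colon E\to E$ by $he_I=e_{I\cup\{n\}}$ if $n\notin I$, and $he_I=0$ otherwise. Then $ht_i+t_ih$ is the identity for $i=n$ and is zero for $i\neq n$. So $h\otimes y_n^{-1}$ is a $k$-linear contraction of $X(n)$, and $X(n)$ is exact.

Let $M$ be $E\otimes V$, or $E_m$ with $m\geq n$. In both cases $h$ acts on $M$. By \eqref{eq-cofree}, $\Hom(M,X(n))$ consists in each degree of the linear maps $\phi$ from $M$ to the corresponding component of $Y_n$. The differential is $(d\phi)(x)=\sum_iy_i\phi(t_ix)$. The formula $(s\phi)(x)=y_n^{-1}\phi(hx)$ satisfies $ds+sd=1$. So this complex is exact as well.
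\end{proof}

\begin{lemma}\label{lem-obstruction}
Let $M$ be Tate trivial or Gorenstein injective, and let $x\in M$. For all large $n$, there is no morphism $g\colon M\to Z_0X(n)$ with $g(x)=u$.
\end{lemma}

\begin{proof}
A Gorenstein injective object is a quotient of an injective, and injectives are Tate trivial. After lifting $x$, we may therefore assume that $M$ is Tate trivial. Choose $N$ with $t_ix=0$ for all $i>N$, and suppose that $g$ exists for some $n>N$.

By Lemma~\ref{lem-tac} the complex $\Hom(M,X(n))$ is exact, so $g=dg'$ for some $g'\colon M\to X(n)_1$. The element $v=g'(x)$ is killed by $t_i$ for all $i>N$. Hence
\[
e_\emptyset\otimes1=dv=\sum_{i\leq N}(t_i\otimes y_i)v\ \in\ E\otimes(y_1,\dots,y_N)Y_n .
\]
This is impossible, since $(y_1,\dots,y_N)Y_n$ is a proper ideal when $n>N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-counter}]
Let $\pi\colon M\to k$ be onto, and choose $x$ with $\pi(x)=1$. Composing $\pi$ with $k\to Z_0X(n)$ gives, for every $n$, a morphism $g_n$ with $g_n(x)=u$. By Lemma~\ref{lem-obstruction}, $M$ is not Tate trivial. This proves (1).

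If $f\colon M\to G$ were a Gorenstein injective preenvelope, every $g_n$ would factor through $f$. This contradicts Lemma~\ref{lem-obstruction} for $f(x)\in G$, and proves (2).

The maps $k\to Z_0X(n)$ induce a morphism from $k$ to the product $P=\prod_nZ_0X(n)$ in $\cG$. Applying Lemma~\ref{lem-obstruction} to the image of $1$ shows that $P$ is not Gorenstein injective. Since right orthogonal classes are closed under products, (3) follows.

For (4), let $\cB_n$ consist of the injectives together with the generating set $\{E_m\mid m\geq n\}$. It has a test set by Corollary~\ref{cor-preenveloping}, and these generators are $\cB_n$-Tate trivial. By Theorem~\ref{thm-main} and Lemma~\ref{lem-tac}, there is an injective model structure in which $Z_0X(n)$ is fibrant. If one injective model structure made all the $Z_0X(n)$ fibrant, then $P$ would be fibrant. But its fibrant objects are Gorenstein injective, by the splicing argument in Proposition~\ref{prop-set}.
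\end{proof}

\section{Examples and applications}

\subsection{Modules}
In $\rmod$, the generator $R$ is $\cB$-Tate trivial for every $\cB$. So over any ring, Gorenstein $\cB$-injective envelopes exist for every complete cotorsion pair $(\cA,\cB)$. Over the rings below we can drop completeness and also bound the cogenerating set.

\begin{corollary}
Let $R$ be a Noether algebra or a ring of cardinality less than $\aleph_\omega$, and put $\kappa=|R|+\aleph_0$. For every cotorsion pair $(\cA,\cB)$ in $\rmod$, the pair $({}^\perp\GI_\cB,\GI_\cB)$ is a perfect cotorsion pair, cogenerated by modules of cardinality at most $\kappa$. At most $2^\kappa$ cotorsion pairs arise in this way.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm-definable}, $\GI_\cB=\GI_{\Def(\cB)}$. A definable closure is determined by a set of morphisms between finitely presented modules, so there are at most $2^\kappa$ of them.

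Every module is a directed union of pure submodules of cardinality at most $\kappa$. So in Proposition~\ref{prop-set} we may take $T$ to consist of $R$ and the modules in $\Def(\cB)$ of cardinality at most $\kappa$. The cogenerating set in the proof of \cite[Thm.~3.3]{EG} then consists of complexes of cardinality at most $\kappa$. By \cite[Prop.~2.9(1)]{Sto}, applied to the uncountable regular cardinal $\kappa^+$, the set $\cS'$ can be chosen with the same bound.
\end{proof}

This covers all commutative noetherian rings, all finite dimensional algebras over a field, and all countable rings.

\subsection{Quasi-coherent sheaves}
On a quasi-compact semi-separated scheme $\mathbb X$, the category $\Qco(\mathbb X)$ has generators of finite projective dimension. These are $\cB$-Tate trivial for every $\cB$ \cite[Lemma~4.4, \S7.1]{EG}.

\begin{example}
On such a scheme, Gorenstein $\cB$-injective envelopes exist for every complete cotorsion pair $(\cA,\cB)$ in $\Qco(\mathbb X)$. If $\mathbb X$ is separated and of finite type over a noetherian ring, they exist for every cotorsion pair.
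\end{example}

\subsection{The remaining case}\label{sec-remaining}
We have not decided whether ZFC proves the conclusion of Theorem~\ref{thm-main} for the right half of every cotorsion pair in every Grothendieck category. By Theorem~\ref{thm-criterion}, the only issue is condition (2) of that theorem.

The conclusion does follow from the weak Vop\v{e}nka principle. This principle is equivalent to the semi-weak Vop\v{e}nka principle \cite{Wil}. The latter implies that, in a locally presentable category, every class closed under products and retracts is preenveloping \cite{AR2}, so Corollary~\ref{cor-preenveloping} applies. Hence no counterexample can be constructed in ZFC, unless the weak Vop\v{e}nka principle is inconsistent.

\end{document}
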